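\documentclass{amsart}
\usepackage{amssymb}
\usepackage{thmtools,thm-restate}

\title[The homotopy ribbon problem in homology spheres]{The Homotopy Ribbon Problem for Fibered Knots in Homology Spheres is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
A knot in a homology $3$-sphere is homotopy ribbon if it bounds a disk in a contractible $4$-manifold so that the knot group maps onto the disk group. For fibered knots in $S^3$, Casson and Gordon reduced this property to a condition on the monodromy which can be checked algorithmically. We prove that for fibered knots in homology spheres no algorithm exists, in either the smooth or the topological category, even for knots of genus four with a fixed Alexander polynomial. From any balanced presentation of a perfect group $\Gamma$ we build a fibered knot which bounds a homotopy ribbon disk in a homology ball with fundamental group $\Gamma$. We then show, using von Neumann $\rho$-invariants and the lower central series, that the group of every homology ball containing such a disk maps onto $\Gamma$.
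\end{abstract}

\maketitle

\section{Introduction}

Many questions about $4$-manifolds come down to deciding which knots bound disks. Let $K$ be a knot in an integral homology $3$-sphere $Y$, and let $D$ be a locally flat disk with boundary $K$ in a topological integral homology $4$-ball $V$ with $\partial V=Y$. The disk $D$ is \emph{homotopy ribbon} if $\pi_1(Y\setminus K)\to\pi_1(V\setminus D)$ is onto. It is \emph{handle-ribbon} if $V$ and $D$ are smooth and the exterior of $D$ can be built from handles of index at most two. Handle-ribbon disks are homotopy ribbon, and ribbon disks in $B^4$ are handle-ribbon.

Every homology sphere bounds a contractible topological $4$-manifold, unique up to homeomorphism \cite{FQ}, and this manifold takes over the role of $B^4$. Accordingly, we call the knot $K$ \emph{slice}, \emph{homotopy ribbon} or \emph{handle-ribbon} if it bounds a disk of the corresponding kind in a contractible $V$.

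No algorithm is known for any of these properties of a general knot. Some related invariants of links are NP-hard to compute, by de Mesmay, Rieck, Sedgwick and Tancer \cite{dMRST}. Fibered knots are much better understood. Casson and Gordon \cite{CGloop} proved that a fibered knot in a homology sphere bounds a homotopy ribbon disk in some homology ball exactly when its closed monodromy extends over a handlebody. Casson and Long \cite{CL} made the compression of surface automorphisms algorithmic, and Agol and Ren \cite{AR} recently extended their algorithm and applied it to fibered knots in $S^3$.

In $S^3$ the homology ball of Casson and Gordon is automatically contractible, since its fundamental group is a quotient of $\pi_1(Y)$. For other homology spheres this leaves two questions.

\begin{itemize}
\item \textit{Is there an algorithm which decides whether a fibered knot in a homology sphere is homotopy ribbon?}
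\item \textit{What does a knot determine about the fundamental groups of the homology balls in which it bounds a homotopy ribbon disk?}
\end{itemize}

Our main result answers the first question. A fibered knot is given to an algorithm by its monodromy, written as a product of Dehn twists.

\begin{restatable*}{thm}{mainthm}\label{thm:main}
There is no algorithm which decides whether a fibered knot in a homology sphere is homotopy ribbon, and none which decides whether it is handle-ribbon. This remains true for knots of genus four with Alexander polynomial $(t^2-t+1)^4$.
\end{restatable*}

It follows from an answer to the second question. Recall that a finite presentation is \emph{balanced} if it has equally many generators and relators.

\begin{restatable*}{thm}{realization}\label{thm:realization}
There is an algorithm which takes a balanced presentation $P$, on $k\geq1$ generators, of a perfect group $\Gamma$, and returns a fibered knot $K_P$ of genus $2k$ in a homology sphere, with Alexander polynomial $(t^2-t+1)^{2k}$, such that the following hold.
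\begin{enumerate}
\item $K_P$ bounds a handle-ribbon disk in a smooth homology ball with fundamental group $\Gamma$.
\item If $K_P$ bounds a homotopy ribbon disk in a topological homology ball $V$, then $\pi_1(V)$ maps onto $\Gamma$.
\end{enumerate}
\end{restatable*}

In particular, the homology ball in the theorem of Casson and Gordon cannot always be chosen contractible (Corollary \ref{cor:example}). To pass from Theorem \ref{thm:realization} to Theorem \ref{thm:main} we use the recent theorem of Macmanus and Vankov \cite{MV} that triviality is undecidable for balanced presentations. Theorem \ref{thm:realization} itself does not depend on their work.

A knot satisfying (1) is easy to write down. The difficulty is that it might bound other disks, unrelated to $\Gamma$. We exclude these by composing the monodromy with a high power of the Dehn twists along a system of meridians of a handlebody. This does not change the group in (1). It does produce a large $\rho$-invariant for every homomorphism to a torsion-free group under which one of the meridians survives. For any disk, the meridians are therefore pushed into every term of the rational lower central series of the commutator subgroup of the disk group, and a theorem of Stallings \cite{Stallings} finishes the proof. The idea of playing a large $\rho$-invariant against the universal bound of Cheeger and Gromov \cite{ChG} is due to Cochran and Teichner \cite{CT}, who used satellite operations. Dehn twists have the advantage that the knot stays fibered. For earlier work on $\rho$-invariants of mapping tori, see Cochran, Harvey and Horn \cite{CHH}.

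These results stop short of the slice problem in two ways. They say nothing about knots in $S^3$, and statement (2) is proved only for homotopy ribbon disks. For arbitrary disks we obtain only the following alternative.

\begin{restatable*}{cor}{alternative}\label{cor:alternative}
Either topological sliceness is undecidable for fibered knots of genus four in homology spheres, or some such knot is slice but not homotopy ribbon.
\end{restatable*}

\subsection{Future Questions}
\begin{enumerate}
\item If $\Gamma$ is nontrivial, can $K_P$ be slice?
\item Is the homotopy ribbon problem undecidable for knots in one fixed homology sphere?
\item Is it decidable for fibered knots of genus two or three?
\end{enumerate}

\subsection{Outline}
Section \ref{section:background} collects what we need about the lower central series, $\rho$-invariants and balanced presentations. In Section \ref{section:twists} we show that twisting along meridians controls the fundamental groups of the homology circles bounded by a surface bundle. In Section \ref{section:knots} we construct $K_P$ and prove the results above.

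\section{Background}\label{section:background}

Manifolds are compact and oriented, and groups are countable. The lower central series of a group $A$ is given by $A_1=A$ and $A_{q+1}=[A,A_q]$. Its rational version is
$$A^{\Q}_q=\{a\in A \mid a^m\in A_q \text{ for some } m\geq1\}.$$
These are characteristic subgroups, and each $A^{\Q}_q/A^{\Q}_{q+1}$ is torsion-free abelian. If $F$ is free, then $F^{\Q}_q=F_q$ and $\bigcap_q F_q=1$; see \cite[Chapter 5]{MKS}.

\begin{thm}[Stallings {\cite[Theorem 7.3]{Stallings}}]\label{thm:stallings}
If a homomorphism $A\to B$ is an isomorphism on $H_1(-;\Q)$ and onto on $H_2(-;\Q)$, then it induces an injection $A/A^{\Q}_q\to B/B^{\Q}_q$ for every $q$.
\end{thm}

We will apply this to the commutator subgroup of a disk group. A \emph{homology circle} is a topological $4$-manifold with the integral homology of $S^1$. By duality its boundary has the homology of $S^1\times S^2$. A locally flat disk in a homology ball has a tubular neighborhood \cite{FQ}, and its exterior is a homology circle bounded by zero surgery on the knot. The following lemma is standard, and we include the short proof.

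\begin{lem}\label{lem:duality}
Let $W$ be a homology circle whose boundary $M$ fibers over $S^1$ with connected fiber $\Sigma$ of genus $n$. Put $G=\pi_1(W)$ and $G'=[G,G]$, and suppose that $\pi_1(M)\to G$ is onto. Then the preimage of $G'$ in $\pi_1(M)$ is $\pi_1(\Sigma)$, and
$$\dim_{\Q}H_1(G';\Q)=n,\qquad H_2(G';\Q)=0.$$
\end{lem}

\begin{proof}
Since $H_1(M)\cong\Z$, the commutator subgroup of $\pi_1(M)$ is $\pi_1(\Sigma)$, and the surjection $H_1(M)\to H_1(W)$ is an isomorphism. This gives the first claim.

Take homology with coefficients in $\Lambda=\Q[t^{\pm1}]$, that is, rational homology of the infinite cyclic covers. By the Wang sequence, $t-1$ acts surjectively on $H_j(W;\Lambda)$ for $j\geq1$, so the finitely generated modules $H_*(W;\Lambda)$ are torsion. So are $H_*(M;\Lambda)=H_*(\Sigma;\Q)$, and hence $H_*(W,M;\Lambda)$. The hypothesis on $\pi_1$ gives $H_1(W,M;\Lambda)=0$. Poincar\'e duality and the universal coefficient theorem now give isomorphisms of vector spaces
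\begin{align*}
H_2(W;\Lambda)&\cong \Hom(H_2(W,M;\Lambda),\Lambda)\oplus\Ext(H_1(W,M;\Lambda),\Lambda)=0,\\
H_2(W,M;\Lambda)&\cong\Ext(H_1(W;\Lambda),\Lambda)\cong H_1(W;\Lambda).
\end{align*}
The first shows that $H_2(G';\Q)$, a quotient of $H_2(W;\Lambda)$, vanishes. The second and the exact sequence
$$0\to H_2(W,M;\Lambda)\to H_1(\Sigma;\Q)\to H_1(W;\Lambda)\to0$$
show that $H_1(G';\Q)=H_1(W;\Lambda)$ has dimension $n$.
\end{proof}

Next, let $M$ be a closed $3$-manifold and $f\colon\pi_1(M)\to Q$ a homomorphism. The invariant $\rho(M,f)\in\mathbb{R}$ of Cheeger and Gromov \cite{ChG} is the difference between the von Neumann $\eta$-invariant of the cover determined by $f$ and the ordinary $\eta$-invariant of $M$, both for the signature operator. It is independent of the metric and depends on $f$ only through $\ker f$. We fix its sign so that, whenever $M=\partial C$ and $f$ extends over $C$,
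\begin{equation}\label{eq:defect}
\rho(M,f)=\sign^{(2)}_Q(C)-\sign(C).
\end{equation}
Here $\sign^{(2)}_Q$ is the $L^2$-signature, and for disconnected $M$ the left side is summed over components. See \cite[Section 5]{COT} and \cite{CT,Cha} for these facts.

We need one vanishing theorem and one upper bound. A group is \emph{poly-torsion-free-abelian} if it has a finite normal series with torsion-free abelian quotients. Such a group is torsion-free.

\begin{thm}[Cochran--Orr--Teichner {\cite[Theorem 4.2]{COT}}]\label{thm:cot}
Let $W$ be a homology circle and $Q$ a poly-torsion-free-abelian group. If $f\colon\pi_1(\partial W)\to Q$ extends over $\pi_1(W)$, then $\rho(\partial W,f)=0$.
\end{thm}

The second result is an effective form of the bound of Cheeger and Gromov. For a triangulated closed $3$-manifold $M$, let $c(M)$ be $363090$ times its number of $3$-simplices.

\begin{thm}[Cha \cite{Cha}]\label{thm:cha}
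For every group $Q$ and every $f\colon\pi_1(M)\to Q$ we have $|\rho(M,f)|\leq c(M)$.
\end{thm}

Finally, here is the undecidable problem that we start from.

\begin{thm}[Macmanus--Vankov {\cite[Theorem B]{MV}}]\label{thm:mv}
No algorithm decides whether a presentation with two generators and two relators defines the trivial group.
\end{thm}

Abelianizations are computable, so this remains true if we allow only presentations of perfect groups.

\section{Dehn twists and the lower central series}\label{section:twists}

We first estimate the $\rho$-invariant of a model for the twisting. Let $T$ be a torus with an open disk removed, and let $m=\partial T\times\{\mathrm{pt}\}$ and $\ell=\{\mathrm{pt}\}\times S^1$ be the usual curves on the boundary of $T\times S^1$. For $N\geq1$, let $B_N$ be the Dehn filling of $T\times S^1$ along $m-N\ell$. It is a circle bundle over the torus with Euler number $\pm N$, and
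$$\pi_1(B_N)=\langle a,b,\ell\mid [a,b]=\ell^N,\ [a,\ell]=[b,\ell]=1\rangle.$$
The core of the filling is isotopic to $\ell$, which has infinite order. Fix a triangulation of $B_1$.

\begin{lem}\label{lem:bundle}
$|\rho(B_N,\id)|\geq N/3-1-c(B_1)$.
\end{lem}

\begin{proof}
Define $\chi\colon\pi_1(B_N)\to\Z/N$ by $\chi(\ell)=1$ and $\chi(a)=\chi(b)=0$. The corresponding $N$-fold cover is $B_1$. The manifolds $B_N$ and $B_1$ have the same universal cover. Its von Neumann $\eta$-invariant is an integral over a fundamental domain, so the value for $\pi_1(B_1)$ is $N$ times the value for $\pi_1(B_N)$. The von Neumann $\eta$-invariant of the finite cover $B_1\to B_N$ is $\eta(B_1)/N$. Therefore
$$\rho(B_N,\id)=\tfrac1N\,\rho(B_1,\id)+\rho(B_N,\chi).$$
By Theorem \ref{thm:cha}, the first term has absolute value at most $c(B_1)$.

By \eqref{eq:defect}, applied to a null-bordism over $\Z/N$ of a multiple of $B_N$, the second term is $\pm\frac1N\sum_{r=1}^{N-1}\sigma_r$, where the $\sigma_r$ are the signature invariants of $(B_N,\chi)$ from \cite[Section 2]{CGslice}. These can be computed as follows. Suppose the cover extends to an $N$-fold cyclic cover $\widetilde X\to X$ of $4$-manifolds, branched along a closed surface of self-intersection $e$. Then
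$$\sigma_r=\sign(X)-\varepsilon_r-\frac{2e\,r(N-r)}{N^2},$$
where $\varepsilon_r$ is the signature of the $\exp(2\pi i r/N)$-eigenspace of $H_2(\widetilde X;\mathbb{C})$.

Take $X$ to be the disk bundle bounded by $B_N$, and branch along the zero section. Then $e=\pm N$ and $\sign(X)=\pm1$, with the same sign. The manifold $\widetilde X$ retracts onto the branch set, so the deck group acts trivially on its homology and $\varepsilon_r=0$ for $0<r<N$. Hence $\sigma_r=\pm(1-2r(N-r)/N)$, and
$$|\rho(B_N,\chi)|=\frac1N\left(\frac{N^2-1}{3}-(N-1)\right)=\frac{(N-1)(N-2)}{3N}\geq\frac N3-1.\qedhere$$
\end{proof}

For the rest of the paper, $H$ is a handlebody of genus $n\geq1$ with boundary $\Sigma$, and $\Delta\subset\Sigma$ is a disk containing the basepoint. Let $p_1,\dots,p_n\subset\Sigma\setminus\Delta$ bound a complete system of disjoint meridian disks of $H$. Then
$$F=\pi_1(H)=\pi_1(\Sigma)/\ncl{p_1,\dots,p_n}$$
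is free of rank $n$. Let $\tau\colon H\to H$ be the product of the twists along these disks, all with the same handedness. It restricts to a Dehn twist along each $p_i$, and it induces the identity on $F$.

Let $h$ be an orientation-preserving diffeomorphism of $H$ fixing $\Delta$ pointwise. Let $W_N$ be the mapping torus of $\tau^Nh$, and let $M_N=\partial W_N$, a surface bundle with fiber $\Sigma$. The group $\pi_1(W_N)=F\rtimes_{h_*}\Z$ does not depend on $N$. We regard the $p_i$ as curves in a fiber of $M_N$.

\begin{prop}\label{prop:twist}
From $h$ one can compute an integer $N$ with the following property. If $Q$ is torsion-free and $f\colon\pi_1(M_N)\to Q$ satisfies $\rho(M_N,f)=0$, then $f(p_i)=1$ for every $i$.
\end{prop}

\begin{proof}
Let $E$ be the exterior of $p_1\cup\dots\cup p_n$ in $M_0$. On its $i$-th boundary torus, let $\lambda_i$ be the push-off of $p_i$ in the fiber and $\mu_i$ the positively oriented meridian. By Lickorish's correspondence between twists and surgeries \cite{Lickorish}, $M_N$ is obtained from $E$ by attaching solid tori $U_i$ with meridians $\mu_i\mp N\lambda_i$. The sign is the same for all $i$, and we choose the handedness of $\tau$ so that the meridians are $\mu_i-N\lambda_i$. The core of $U_i$ is isotopic to $\lambda_i$, so it represents $p_i$.

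For $S\subset\{1,\dots,n\}$, form a closed manifold $Z_S$ from $E$ as follows. For $i\in S$, attach $T\times S^1$ to the $i$-th torus, identifying $m$ with $\mu_i$ and $\ell$ with $\lambda_i$. For $i\notin S$, attach a solid torus with meridian $\mu_i$. These $2^n$ manifolds do not depend on $N$, and we can triangulate them. Choose $N$ with
\begin{equation}\label{eq:N}
N/3>1+c(B_1)+4n+\max_S c(Z_S).
\end{equation}

Given $f$, let $S=\{i\mid f(p_i)\neq1\}$. We construct a cobordism $C$ from the disjoint union of $M_N$ and $|S|$ copies of $B_N$ to $Z_S$. Start with the product of this union with $[0,1]$, and modify its top boundary.

If $i\in S$, the identification $m=\mu_i$, $\ell=\lambda_i$ extends to a diffeomorphism from the filling solid torus of $B_N$ to $U_i$. Orient the $i$-th copy of $B_N$ so that this diffeomorphism reverses orientation. The resulting orientation of $B_N$ is the same for every $i$, because the oriented triples $(U_i,\mu_i,\lambda_i)$ are all diffeomorphic. Join the two solid tori by a copy of $U_i\times[0,1]$. This adds one $1$-handle and one $2$-handle, and in the top boundary it replaces $U_i$ by $T\times S^1$.

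If $i\notin S$, change the filling slope from $\mu_i-N\lambda_i$ to $\lambda_i$, and then to $\mu_i$. Consecutive slopes meet once, so each change is made by attaching a $2$-handle along a curve isotopic into $\partial U_i$.

The top boundary is now $Z_S$, and we have used at most $2n$ handles of index two.

For $i\in S$ the element $f(p_i)$ has infinite order. We may therefore form a group $Q^+$ by amalgamating $Q$ with one copy of $\pi_1(B_N)$ for each $i\in S$, along $f(p_i)=\ell$. The group $Q$ and each copy of $\pi_1(B_N)$ inject into $Q^+$. For $i\notin S$ the homomorphism $f$ is trivial on $\pi_1(U_i)$, and hence on every curve in $\partial U_i$. By van Kampen's theorem, $f$ and the identity maps of the groups $\pi_1(B_N)$ extend to a homomorphism $f^+\colon\pi_1(C)\to Q^+$.

With ordinary or von Neumann coefficients, the intersection form of $C$ vanishes on the image of the homology of the bottom boundary $\partial_-C$. The quotient of $H_2(C)$ by this image embeds in $H_2(C,\partial_-C)$, which has dimension at most $2n$. Both signatures of $C$ are thus at most $2n$ in absolute value, and \eqref{eq:defect} gives
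$$\bigl|\rho(Z_S,f^+)-\rho(M_N,f)-|S|\,\rho(B_N,\id)\bigr|\leq4n.$$
Since $\rho(M_N,f)=0$, Theorem \ref{thm:cha} yields $|S|\,|\rho(B_N,\id)|\leq c(Z_S)+4n$. By Lemma \ref{lem:bundle} and \eqref{eq:N}, the set $S$ is empty.
\end{proof}

Through Theorem \ref{thm:cot}, this proposition constrains only certain solvable quotients of the group of a homology circle. The lower central series lets us pass from those quotients to the group itself.

\begin{thm}\label{thm:rigid}
Let $N$ be as in Proposition \ref{prop:twist}, and let $W$ be a homology circle with boundary $M_N$ such that $j\colon\pi_1(M_N)\to\pi_1(W)$ is onto. Then the epimorphism $\pi_1(M_N)\to\pi_1(W_N)$ factors through $j$.
\end{thm}

\begin{proof}
Put $G=\pi_1(W)$ and $A=[G,G]$. By Lemma \ref{lem:duality}, $j$ maps $\pi_1(\Sigma)$ onto $A$, and $\ker j\subset\pi_1(\Sigma)$.

For every $q$, the group $G/A^{\Q}_q$ is poly-torsion-free-abelian. By Theorem \ref{thm:cot}, the homomorphism $\pi_1(M_N)\to G/A^{\Q}_q$ has vanishing $\rho$-invariant, so by Proposition \ref{prop:twist} it kills each $p_i$. Writing $R$ for the kernel of $\pi_1(\Sigma)\to F$, we conclude that
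\begin{equation}\label{eq:deep}
j(R)\subset A^{\Q}_q\quad\text{for all }q.
\end{equation}

Since $F$ is free, the map $\pi_1(\Sigma)\to F$ has a section $s$. By \eqref{eq:deep} with $q=2$, the homomorphism $js\colon F\to A$ is onto on $H_1(-;\Q)$. By Lemma \ref{lem:duality}, both first homology groups have dimension $n$ and $H_2(A;\Q)=0$. Theorem \ref{thm:stallings} therefore shows that $js$ induces an injection $F/F_q\to A/A^{\Q}_q$ for every $q$.

Now let $x\in\ker j$, and let $\bar x$ be its image in $F$. Then $x^{-1}s(\bar x)\in R$, so $js(\bar x)\in A^{\Q}_q$ for all $q$ by \eqref{eq:deep}. Hence $\bar x\in\bigcap_qF_q=1$, which says that $x$ is trivial in $\pi_1(W_N)$.
\end{proof}

\section{Fibered knots from balanced presentations}\label{section:knots}

For an automorphism $\varphi$ of a free group $F$, put
$$F_\varphi=F/\ncl{g^{-1}\varphi(g)\mid g\in F}.$$
This is the quotient of $F\rtimes_\varphi\langle t\rangle$ by the normal closure of $t$. We begin by writing the given group in this form.

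\begin{lem}\label{lem:automorphism}
From a presentation $\langle u_1,\dots,u_k\mid r_1,\dots,r_k\rangle$ of a perfect group $\Gamma$ one can compute an automorphism $\varphi$ of a free group $F$ of rank $2k$ such that $F_\varphi\cong\Gamma$ and the characteristic polynomial of $\varphi$ on $H_1(F)$ is $(t^2-t+1)^k$. Moreover, $\varphi$ is obtained as a product of Nielsen moves $x\mapsto xz^{\pm1}$, where $x$ and $z$ are distinct basis elements.
\end{lem}

\begin{proof}
As $\Gamma$ is perfect, the matrix of exponent sums of the relators lies in $GL_k(\Z)$. After permuting and inverting relators and multiplying them by one another, we may assume it is the identity.

Let $F$ be free on $u_1,\dots,u_k,y_1,\dots,y_k$, and define automorphisms by
$$\alpha(u_i)=u_iy_i,\quad \alpha(y_i)=y_i,\qquad\qquad \beta(u_i)=u_i,\quad\beta(y_i)=y_ir_i.$$
Both are products of Nielsen moves of the stated kind. Let $\varphi=\beta^{-1}\alpha$. The automorphism $\beta$ carries $g^{-1}\varphi(g)$ to $\beta(g)^{-1}\alpha(g)$. Thus $F_\varphi$ is isomorphic to the largest quotient of $F$ in which $\alpha(g)=\beta(g)$ for all $g$. It is enough to impose this on generators, so
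$$F_\varphi\cong\langle u_i,y_i\mid u_iy_i=u_i,\ y_i=y_ir_i\rangle\cong\Gamma.$$
On $H_1(F)$ we have $\varphi(u_i)=y_i$ and $\varphi(y_i)=y_i-u_i$, which gives the characteristic polynomial.
\end{proof}

\realization

\begin{proof}
Take $\varphi$ from Lemma \ref{lem:automorphism}, put $n=2k$, and identify $F$ with $\pi_1(H)$. Each Nielsen move is induced by a handle slide of $H$ supported away from $\Delta$. Composing these slides gives a diffeomorphism $h$ which fixes $\Delta$ pointwise and has $h_*=\varphi$. Compute $N$ from Proposition \ref{prop:twist}.

Let $Y_P$ be the open book whose page is $\Sigma\setminus\operatorname{int}\Delta$ and whose monodromy is the restriction of $\tau^Nh$. Let $K_P$ be its binding, a fibered knot of genus $2k$. Handle slides restrict to explicit products of Dehn twists, so the monodromy is computable from $P$.

(1) Attach a $2$-handle to $W_N$ along $\Delta\times S^1$ with the product framing, and call the result $V_P$. Its boundary is $Y_P$. The cocore of the handle is a smooth disk with boundary $K_P$ and exterior $W_N$. A meridian of $K_P$ is the loop $t=\{\mathrm{pt}\}\times S^1$, so
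$$\pi_1(V_P)=\pi_1(W_N)/\ncl{t}=F_\varphi\cong\Gamma.$$
The mapping torus $W_N$ has a handle decomposition with one $0$-handle, $n+1$ handles of index one and $n$ of index two. The disk is therefore handle-ribbon, and $V_P$ is homotopy equivalent to a $2$-complex of Euler characteristic one. Since $\Gamma$ is perfect, $V_P$ is a homology ball and $Y_P$ is a homology sphere.

The monodromy preserves the kernel of $H_1(\Sigma)\to H_1(H)$. It acts on the quotient by $\varphi$, and on the kernel, which is dual to the quotient under the intersection form, by the inverse transpose of $\varphi$. The Alexander polynomial is its characteristic polynomial, namely $(t^2-t+1)^{2k}$.

(2) The page is a Seifert surface, so zero surgery on $K_P$ is $M_N$. Let $W$ be the exterior of a homotopy ribbon disk for $K_P$ in a homology ball $V$. Then $W$ is a homology circle with boundary $M_N$, and $\pi_1(M_N)\to\pi_1(W)$ is onto. Theorem \ref{thm:rigid} provides an epimorphism $\pi_1(W)\to\pi_1(W_N)$ which sends the meridian $t$ to $t$. It descends to an epimorphism
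$$\pi_1(V)=\pi_1(W)/\ncl{t}\longrightarrow\pi_1(W_N)/\ncl{t}\cong\Gamma.\qedhere$$
\end{proof}

\begin{cor}\label{cor:example}
There is a fibered knot of genus four in a homology sphere which bounds a handle-ribbon disk in a smooth homology ball, but bounds no homotopy ribbon disk in a contractible $4$-manifold.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:realization} to the balanced presentation $\langle u_1,u_2\mid u_1^3=u_2^5=(u_1u_2)^2\rangle$ of the binary icosahedral group.
\end{proof}

We can now prove the main theorem.

\mainthm

\begin{proof}
Let $P$ be a presentation of a perfect group $\Gamma$ with two generators and two relators. The knot $K_P$ has genus four and Alexander polynomial $(t^2-t+1)^4$.

If $\Gamma$ is trivial, the homology ball in Theorem \ref{thm:realization}(1) is simply connected, and hence contractible. Thus $K_P$ is handle-ribbon, and so homotopy ribbon. Conversely, if $K_P$ is homotopy ribbon, then by Theorem \ref{thm:realization}(2) the trivial group maps onto $\Gamma$.

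So $K_P$ is handle-ribbon if and only if it is homotopy ribbon, if and only if $\Gamma$ is trivial. Since $K_P$ is computable from $P$, an algorithm for either property would contradict Theorem \ref{thm:mv}.
\end{proof}

\alternative

\begin{proof}
Homotopy ribbon knots are slice. If the converse holds for all fibered knots of genus four in homology spheres, then the two properties coincide on this class, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The inclusion \eqref{eq:deep} holds for the exterior of every slice disk of $K_P$ in every homology ball. The homotopy ribbon hypothesis is used in Lemma \ref{lem:duality}, and again to identify the disk group with a quotient of $\pi_1(M_N)$. A general disk group may be larger than the image of $\pi_1(M_N)$, and our argument does not extend the map onto $\Gamma$ over the additional generators.
\end{remark}

\end{document}
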